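\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{p^{*}_{s}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Fractional $p$-Laplacian equations with general nonlinearities]{Multiplicity and concentration for fractional $p$-Laplacian Schr\"odinger equations under the Berestycki--Lions conditions}
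\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional $p$-Laplacian, semiclassical states, Berestycki--Lions conditions, Ljusternik--Schnirelmann category, order-preserving maps, critical growth}

\begin{document}

\begin{abstract}
We show that the equation $\e^{sp}(-\Delta)^s_pu+V(x)u^{p-1}=f(u)$ in $\R^N$ has, for small $\e$, at least $\cat_{M_\delta}(M)$ positive solutions concentrating at the bottom $M$ of any potential well. The functions $V$ and $f$ are only continuous, and $f$ satisfies conditions of Berestycki--Lions type. No monotonicity or Ambrosetti--Rabinowitz condition is assumed. The result holds for all $0<s\le1<p<N/s$ and extends to critical growth. For $p=2$ it replaces the known cup-length bound by the category. The proof uses no Nehari manifold and, for $s<1$, no Pohozaev identity.
\end{abstract}

\maketitle

\section{Introduction}

We study, for small $\e>0$, the number and the shape of the solutions to
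\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\e^{sp}(-\Delta)_{p}^{s}u+V(x)u^{p-1}=f(u)&\mbox{in }\R^{N},\\
u\in W^{s,p}(\R^{N}),\quad u>0&\mbox{in }\R^N,
\end{array}
\right.
\end{equation}
where $0<s\le 1$, $1<p<\infty$ and $N>sp$. The operator $(-\Delta)^s_p$ is the derivative of $\frac1p[u]^p$, with
$$
[u]^p=\iint_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dxdy\quad(s<1),\qquad [u]^p=\int_{\R^N}|\nabla u|^p\,dx\quad(s=1).
$$
By a solution we always mean a bounded weak solution.

On the potential we impose the local conditions of del Pino and Felmer \cite{DF}:
\begin{itemize}
\item[$(V_1)$] $V\in C(\R^N,\R)$ and $V_*=\inf_{\R^N}V>0$;
\item[$(V_2)$] $V_0=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda\subset\R^N$.
\end{itemize}
On the nonlinearity we impose conditions of Berestycki--Lions type \cite{BL}. With $F(t)=\int_0^tf$ and $\p=\frac{Np}{N-sp}$, they read:
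\begin{itemize}
\item[$(f_1)$] $f\in C(\R,\R)$ and $f=0$ on $(-\infty,0]$;
\item[$(f_2)$] $f(t)/t^{p-1}\to0$ as $t\to0^+$;
\item[$(f_3)$] $\limsup_{t\to\infty}f(t)/t^{\p-1}\le0$;
\item[$(f_4)$] $F(\xi)>\frac{V_0}{p}\xi^p$ for some $\xi>0$.
\end{itemize}
Consider the compact sets
$$
M=\{x\in\Lambda:V(x)=V_0\},\qquad M_\delta=\{x\in\R^N:\dist(x,M)\le\delta\}.
$$
The category $\cat_{M_\delta}(M)$ is the smallest size of a cover of $M$ by closed sets that can be contracted to a point inside $M_\delta$. The limit problem is
\begin{equation}\label{P0}
(-\Delta)^s_pU+V_0U^{p-1}=f(U)\ \mbox{ in }\R^N,\qquad U\in W^{s,p}(\R^N),\quad U>0,
\end{equation}
and a ground state is a solution of \eqref{P0} with the least energy.

\begin{theorem}\label{T1}
Let $0<s\le1<p<\infty$ and $N>sp$. Assume $(V_1)$--$(V_2)$ and $(f_1)$--$(f_4)$. For each $\delta>0$ there is $\e_\delta>0$ such that \eqref{P} has at least $\cat_{M_\delta}(M)$ solutions whenever $0<\e<\e_\delta$.

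Let $\e_n\to0$, let $u_n$ be any of these solutions for $\e=\e_n$, and let $x_n$ be a global maximum point of $u_n$. Then, along a subsequence, $x_n$ tends to a point of $M$, and $u_n(x_n+\e_n\,\cdot)$ converges in $W^{s,p}(\R^N)$ and uniformly to a ground state of \eqref{P0}.
\end{theorem}

Ambrosio and Isernia \cite[Theorem 1.1]{AI} obtained this number of solutions for $s<1$ under four further hypotheses:
\begin{itemize}
\item the global condition $\liminf_{|x|\to\infty}V>\inf V$;
\item the Ambrosetti--Rabinowitz condition;
\item the monotonicity of $f(t)/t^{p-1}$;
\item the bound $f(t)=o(t^{q-1})$ at infinity for some $q<\p$.
\end{itemize}
Their assumptions imply ours, with $\Lambda$ a large ball. In Theorem \ref{T1} the function $f$ may change sign, oscillate or be bounded. Condition $(f_4)$ cannot be weakened, because \eqref{P0} has no solution when it fails (Proposition \ref{path}).

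Two tools are missing at this level of generality. The first is the Nehari manifold. In its place we construct a continuous map $T_\e$ which lowers the energy, preserves the pointwise order, and has the critical points as its fixed points. An increasing path of functions meets the boundary of the basin of attraction of $0$ in an interval. This allows us to map $M$ into any neighborhood of that boundary, and then to count fixed points by the category of $M$.

The second is the Pohozaev identity. For $s<1$ it is known only under extra regularity assumptions; see \cite{APoh} and the account in \cite{PS}. Its role would be to show that the energy of a solution $w$ of \eqref{P0} is maximal along the path of dilations $w(\cdot/t)$, as in \cite{JT}. We use instead the path formed by the minima and maxima of $w$ over balls of varying radius. It consists of super- and subsolutions, and this is enough to control the energy.

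Our second result concerns the critical problem
\begin{equation}\label{Pc}
\left\{
\begin{array}{ll}
\e^{sp}(-\Delta)_{p}^{s}u+V(x)u^{p-1}=f(u)+u^{\p-1}&\mbox{in }\R^{N},\\
u\in W^{s,p}(\R^{N}),\quad u>0&\mbox{in }\R^N.
\end{array}
\right.
\end{equation}
Here $(f_4)$ is replaced by
\begin{itemize}
\item[$(f_4')$] $\liminf_{t\to\infty}F(t)/t^q>0$ for some $q$ with $\max\{p,\p-\frac{p}{p-1}\}<q<\p$.
\end{itemize}

\begin{theorem}\label{T2}
Let $0<s\le1<p<\infty$ and $N>sp$. Assume $(V_1)$--$(V_2)$, $(f_1)$--$(f_3)$ and $(f_4')$. Then the conclusions of Theorem \ref{T1} hold for \eqref{Pc}, with $f(U)+U^{\p-1}$ on the right-hand side of \eqref{P0}.
\end{theorem}

When $N\ge sp^2$ the range in $(f_4')$ is $p<q<\p$. Thus Theorem \ref{T2} contains \cite[Theorem 1.2]{AI}, and it also covers the dimensions $sp<N<sp^2$ excluded there.

Let us compare these statements with other work. For $p=2$, category estimates go back to Cingolani and Lazzo \cite{CL} when $s=1$, and to Figueiredo and Siciliano \cite{FS} when $s<1$. Both use the Nehari manifold and the barycenter method of Benci and Cerami \cite{BC}. Alves and Ambrosio \cite{AA} removed the Ambrosetti--Rabinowitz condition but kept the monotonicity. For $p\neq2$, the analysis of \cite{AI} has been carried over to local wells \cite{AFI} and to $p\&q$ operators \cite{AAI}, again under a monotonicity condition.

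Under the Berestycki--Lions conditions, Byeon and Jeanjean \cite{BJ} found one concentrating solution for $s=1$, $p=2$. The results closest to ours are those of Cingolani, Jeanjean and Tanaka \cite{CJT} ($s=1$), Cingolani and Gallo \cite{CG} ($s<1$) and Gallo \cite{Ga} (critical growth). They all concern $p=2$ and give $\operatorname{cupl}(M)+1$ solutions, where $\operatorname{cupl}$ is the cup-length with coefficients in a field. For $s\le\frac12$, \cite{CG} also requires $f$ to be locally H\"older continuous with exponent larger than $1-2s$.

For small $\delta$ the category is at least $\operatorname{cupl}(M)+1$, and it may be larger. For example, let $M$ be a smoothly embedded Poincar\'e homology sphere. Then $\operatorname{cupl}(M)+1=2$ for every field, while $\cat_{M_\delta}(M)=4$ for small $\delta$ by \cite{GG}. So Theorem \ref{T1} improves the bound of \cite{CJT} already for the classical Schr\"odinger equation.

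Several ideas in the proof come from elsewhere. Boundaries of basins of attraction are a standard object in monotone dynamics \cite{Hi,Tak}, and were used to find critical points in \cite{LS}. The map $T_\e$ is built from the Godunov flux of scalar conservation laws (see \cite{CM}). Suprema over balls were used as subsolutions by Caffarelli \cite{Caf}. We also use the penalization of \cite{DF}, invariant sets as in \cite{PaS}, and a truncation above the ground states as in \cite{ZCZ}.

Section \ref{S2} contains the tools, including the substitute for the Pohozaev identity. Theorem \ref{T1} is proved in Section \ref{S3} and Theorem \ref{T2} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

We write $W=W^{s,p}(\R^N)$, $|\cdot|_r$ for the norm of $L^r(\R^N)$, $t_+=\max\{t,0\}$, and
$$
A=(-\Delta)^s_p,\qquad E(u)=[u]^p,\qquad \Phi(t)=|t|^{p-2}t,\qquad p'=\frac p{p-1},\qquad \gamma=\frac{\p}{p}=\frac{N}{N-sp}.
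$$
Integrals without a domain are over $\R^N$. We put $|Du|^p(x)=\int|u(x)-u(y)|^p|x-y|^{-N-sp}dy$ if $s<1$, and $|Du|=|\nabla u|$ if $s=1$. Let $S_*$ be the best constant in the Sobolev inequality $S_*|u|_{\p}^p\le E(u)$. The embedding $W\subset L^r_{loc}$ is compact for $r<\p$.

Let $W_\e$ be the reflexive space of those $u\in W$ for which
$$
\|u\|_\e^p=E(u)+\int V(\e x)|u|^p\,dx<\infty,
$$
and let $\LL_\e u=Au+V(\e x)\Phi(u)$. Set $\bar p=\max\{p,2\}$. The usual pointwise inequalities for $\Phi$ and H\"older's inequality give
\begin{gather}
\langle\LL_\e u-\LL_\e v,u-v\rangle\ge c_R\|u-v\|_\e^{\bar p}\qquad\mbox{if }\|u\|_\e,\|v\|_\e\le R,\label{mono}\\
\langle Au-Av,(u-v)_+\rangle\ge0,\qquad \langle Au,(u-k)_+\rangle\ge0,\label{Tmono}\\
E(\min\{u,k\})+E((u-k)_+)\le E(u).\label{split}
\end{gather}
Here $k\ge0$ is a constant, and $c_R>0$ depends only on $p$ and $R$.

We quote two results. For part (i) of the first see \cite{Co,IMS} if $s<1$ and \cite{Se} if $s=1$. For part (ii) see \cite{DPQ} and \cite{Va}, respectively.

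\begin{theorem}\label{reg}
Let $u\in W\cap L^\infty(\R^N)$.
\begin{itemize}
\item[(i)] If $Au=b$ in $B_2(x_0)$ and $|u|_\infty+|b|_{L^\infty(B_2(x_0))}\le R$, then $\|u\|_{C^{0,\alpha}(B_1(x_0))}\le C$, where $\alpha>0$ and $C$ depend only on $N,s,p,R$.
\item[(ii)] If $u\ge0$, $u\not\equiv0$ and $Au=b(x)u^{p-1}$ in $\R^N$ with $b\in L^\infty_{loc}$, then $u>0$ in $\R^N$.
\end{itemize}
\end{theorem}

The second is a special case of Cellina's approximate selection theorem \cite{Ce}.

\begin{theorem}\label{cellina}
Let $M$ be a compact metric space. Let $Z\subset M\times[0,t_1]$ be compact, and suppose that every section $\{t:(y,t)\in Z\}$, $y\in M$, is a nonempty interval. Then every neighborhood of $Z$ in $M\times[0,t_1]$ contains the graph of a continuous function $M\to[0,t_1]$.
\end{theorem}

\begin{lemma}\label{cut}
If $\theta:\R^N\to[0,1]$ has Lipschitz constant $\lambda$, then for all $u\in W$
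$$
[\theta u]\le\Big(\int\theta^p|Du|^p\Big)^{1/p}+C\lambda^s|u|_p,\qquad \langle Au,\theta u\rangle\ge-C\lambda^s[u]^{p-1}|u|_p.
$$
\end{lemma}

\begin{proof}
For $s=1$ use the Leibniz rule. For $s<1$ write the increment of $\theta u$ as $\theta(x)(u(x)-u(y))+u(y)(\theta(x)-\theta(y))$. Since $\int\min\{1,\lambda|z|\}^p|z|^{-N-sp}dz=C\lambda^{sp}$, the claims follow from the inequalities of Minkowski and H\"older.
\end{proof}

\begin{lemma}\label{weak}
Let $u_n\rightharpoonup u$ in $W$. If $s<1$, then $\langle Au_n,\varphi\rangle\to\langle Au,\varphi\rangle$ for all $\varphi\in W$. If $s=1$, the same holds provided that $Au_n$ is bounded in $L^{p'}_{loc}$.
\end{lemma}

\begin{proof}
We may assume $u_n\to u$ a.e. If $s<1$, the functions $\Phi(u_n(x)-u_n(y))|x-y|^{-(N+sp)/p'}$ are bounded in $L^{p'}(\R^{2N})$ and converge a.e., hence weakly. If $s=1$, testing with $\zeta(u_n-u)$, where $0\le\zeta\in C_c^\infty$, gives $\int\zeta|\nabla u_n|^{p-2}\nabla u_n\cdot\nabla(u_n-u)\to0$. By monotonicity $\nabla u_n\to\nabla u$ in $L^p_{loc}$, and the claim follows.
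\end{proof}

For $s<1$ we split $A=A_1+A_2$ by restricting the kernel to $|x-y|\le1$ and to $|x-y|>1$. Thus
$$
A_2u(x)=2\int_{|x-y|>1}\frac{\Phi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,
$$
and $A_2u\in L^{p'}$ for $u\in L^p$. We need an inequality of Kato type for $A_1$. Inequalities between elements of $W^*$ are tested on nonnegative functions of $C_c^\infty$, or equivalently of $W$.

\begin{lemma}\label{kato}
Let $s<1$, $u,v\in W$ and $b_1,b_2\in L^{p'}$. If $A_1u\le b_1$ and $A_1v\le b_2$, then
$$
A_1\max\{u,v\}\le b_1\mathbf 1_{\{u>v\}}+b_2\mathbf 1_{\{u\le v\}}.
$$
\end{lemma}

\begin{proof}
Write $\dd u=u(x)-u(y)$ and $\bar u=\frac12(u(x)+u(y))$. Let $0\le\varphi\in C_c^\infty$ and $\theta_n=\min\{1,n(u-v)_+\}$. Test the two inequalities with $\theta_n\varphi$ and $(1-\theta_n)\varphi$, and add. On the left, the kernel is multiplied by
\begin{align*}
Q_n&=\Phi(\dd u)\,\dd(\theta_n\varphi)+\Phi(\dd v)\,\dd((1-\theta_n)\varphi)\\
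&=\big(\bar\theta_n\Phi(\dd u)+(1-\bar\theta_n)\Phi(\dd v)\big)\dd\varphi+\bar\varphi\,\big(\Phi(\dd u)-\Phi(\dd v)\big)\dd\theta_n.
\end{align*}
The last term is nonnegative, because $\theta_n$ is a nondecreasing function of $u-v$. Hence $Q_n\ge-(|\dd u|^{p-1}+|\dd v|^{p-1})|\dd\varphi|$ and Fatou's lemma applies.

It remains to check that $\lim Q_n\ge\Phi(\dd m)\dd\varphi$, where $m=\max\{u,v\}$. Equality holds if both or neither of $x,y$ lie in $\{u>v\}$. If only $x$ does, then $\lim Q_n=\Phi(\dd u)\varphi(x)-\Phi(\dd v)\varphi(y)$ and $\dd u\ge\dd m\ge\dd v$. The remaining case is symmetric.
\end{proof}

The next proposition takes the place of the Pohozaev identity.

\begin{proposition}\label{path}
Let $g\in C([0,\infty))$ satisfy $g(t)/t^{p-1}\to-\mu<0$ as $t\to0^+$. Put $G(t)=\int_0^tg$ and $\J_g(u)=\frac1pE(u)-\int G(u)$. Let $w\in W\cap L^\infty$, $w\ge0$, $w\not\equiv0$, solve $Aw=g(w)$. Then for every $b>0$ there is a positive continuous $v\in W$, vanishing at infinity, such that
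$$
|v|_\infty\le|w|_\infty,\qquad \int G(v)=b,\qquad \J_g(v)\le\J_g(w),
$$
and such that $Av=g(v)$ only if $v=w$. In particular, $G$ is positive somewhere.
\end{proposition}

\begin{proof}
By Theorem \ref{reg}, $w$ is positive and uniformly continuous. As $w\in L^p$, it vanishes at infinity. On $[0,|w|_\infty]$ we have $|g(t)|\le Ct^{p-1}$.

If $s=1$, bounded solutions are of class $C^1$ \cite{DB} and satisfy the Pohozaev identity $E(w)=\p\int G(w)$ \cite{DMS}. Take $v=w(\cdot/t)$ with $t^N\int G(w)=b$. The energy of $w(\cdot/t)$ is maximal at $t=1$, and the identity fails for $v$ if $t\ne1$. This proves the claim for $s=1$.

Let $s<1$. For $r\ge0$ define
$$
w^{r}(x)=\max_{|h|\le r}w(x+h),\qquad w^{-r}(x)=\min_{|h|\le r}w(x+h).
$$
These functions are positive and continuous, and they vanish at infinity. For each $x$ the map $\rho\mapsto w^\rho(x)$ is continuous and nondecreasing on $\R$.

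\smallskip
\textsc{Step 1.} \emph{For $r>0$ we have $w^{\pm r}\in W$, and there are positive continuous functions $D_\pm$ with}
\begin{equation}\label{strict}
Aw^r\le g(w^r)-D_+,\qquad Aw^{-r}\ge g(w^{-r})+D_-.
\end{equation}
Choose finite sets $H_j\ni0$ increasing to a dense subset of $\overline B_r$. Put $w_h=w(\cdot+h)$ and $m_j=\max_{h\in H_j}w_h$, so that $m_j\to w^r$ uniformly. We have $A_1w_h=g(w_h)-A_2w_h$. Repeated use of Lemma \ref{kato} gives a measurable $h(x)\in H_j$ with $w_{h(x)}(x)=m_j(x)$ and
$$
Am_j\le g(m_j)-\big((A_2w_{h(x)})(x)-A_2m_j(x)\big).
$$
Since $w_{h(x)}\le m_j$ everywhere, it follows that $Am_j\le g(m_j)-D[m_j]$, where
$$
D[m](x)=\min_{|h|\le r}\,2\int_{|x-y|>1}\frac{|\Phi(m(x)-w(y+h))-\Phi(m(x)-m(y))|}{|x-y|^{N+sp}}\,dy\ge0.
$$
The operators are odd, so the minima $\tilde m_j=\min_{h\in H_j}w_h$ satisfy $A\tilde m_j\ge g(\tilde m_j)+D[\tilde m_j]$.

Choose $\tau>0$ with $g(t)\le-\frac\mu2t^{p-1}$ on $[0,\tau]$. Testing with $m_j$ and with $w-\tilde m_j\ge0$, respectively, we get
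$$
E(m_j)+\frac\mu2|m_j|_p^p\le C|\{w^r>\tau\}|<\infty,\qquad E(\tilde m_j)\le[\tilde m_j]^{p-1}[w]+C|w|_p^p.
$$
As $0\le\tilde m_j\le w$, both sequences are bounded in $W$. They converge to $w^{\pm r}$ weakly and uniformly. Moreover $D[m_j]\to D[w^r]$ and $D[\tilde m_j]\to D[w^{-r}]$ uniformly. Lemma \ref{weak} now gives \eqref{strict} with the continuous functions $D_\pm=D[w^{\pm r}]$.

Suppose $D_+(x)=0$. Then for some $h\in\overline B_r$ we have $w(y+h)=w^r(y)\ge w(y+h')$ for all $h'\in\overline B_r$ and $|y-x|>1$. Fix $h'\ne h$ and let $e=h-h'$. Then $w(z+e)\ge w(z)$ for all large $|z|$. This is impossible, since $w$ is positive and vanishes at infinity. For $D_-$ argue in the same way with $e=h'-h$.

\smallskip
\textsc{Step 2.} \emph{$\J_g(w^\rho)\le\J_g(w)$ for every $\rho\in\R$.}
Put $v_i=w^{i\rho/n}$ for $0\le i\le n$. The differences $v_i-v_{i-1}$ have the sign of $\rho$. By the convexity of $E$ and \eqref{strict},
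$$
\frac{E(w^\rho)-E(w)}p\le\sum_{i=1}^n\langle Av_i,v_i-v_{i-1}\rangle\le\int\sum_{i=1}^ng(v_i)(v_i-v_{i-1})\,dx.
$$
For each $x$ the last integrand is a Riemann sum, and it tends to $G(w^\rho(x))-G(w(x))$ as $n\to\infty$. Its modulus is at most $C\max\{w,w^\rho\}^p$, so dominated convergence applies.

\smallskip
\textsc{Step 3.} By dominated convergence, $\rho\mapsto\int G(w^\rho)$ is continuous and tends to $0$ as $\rho\to-\infty$. For $\rho>0$ we have $w^\rho=\max w$ on a ball of radius $\rho$. So $E(w^\rho)\to\infty$ as $\rho\to+\infty$ by the Sobolev inequality, and Step 2 gives $\int G(w^\rho)\to\infty$. Take $v=w^\rho$ with $\int G(w^\rho)=b$. By \eqref{strict}, $v$ is a solution only if $\rho=0$.
\end{proof}

\section{Subcritical case}\label{S3}

\subsection{Functional setting in the subcritical case}

Replacing $u$ by $u(\e\,\cdot)$ turns the equation in \eqref{P} into
\begin{equation}\label{Pe}
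\LL_\e u=f(u)\quad\mbox{in }\R^N.
\end{equation}
We truncate and penalize $f$. Let $\kappa=V_*/2$, and let $L\ge2$ be a number which will be fixed in \eqref{L}. Take $\chi\in C_c(\Lambda,[0,1])$ equal to $1$ in a neighborhood of $M$. Define
$$
f_L(t)=f(t)-(t-L+1)_+|f(L)|\quad(t\le L),\qquad f_L(t)=f_L(L)\quad(t\ge L),
$$
$$
h(y,t)=f_L(t)-(1-\chi(y))\big(f_L(t)-\kappa t_+^{p-1}\big)_+,\qquad H(y,t)=\int_0^th(y,\tau)\,d\tau.
$$
The function $h$ is bounded and uniformly continuous. For each $q\in(p,\p]$ and all $t\ge0$,
\begin{equation}\label{h}
|h(y,t)|\le|f_L(t)|\le Ct^{p-1},\qquad h(y,t)\le\kappa t^{p-1}+C\chi(y)t^{q-1}.
\end{equation}
Also $h(y,t)\le0$ for $t\ge L$. The functional
$$
\I_\e(u)=\frac1p\|u\|_\e^p-\int H(\e x,u)\,dx
$$
is of class $C^1$ on $W_\e$. By \eqref{h} with $q=\p$,
\begin{equation}\label{coer}
\I_\e(u)\ge\frac1{2p}\|u\|_\e^p-CE(u)^\gamma,
\end{equation}
with $C$ independent of $\e$. We work in the cone $\PP_\e=\{u\in W_\e:u\ge0\}$, with its relative topology.

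The Godunov flux of $h$ is
$$
h^\sharp(y,v,u)=\begin{cases}\min_{u\le t\le v}h(y,t)&\mbox{if }u\le v,\\ \max_{v\le t\le u}h(y,t)&\mbox{if }v\le u.\end{cases}
$$
It is continuous, nonincreasing in $v$ and nondecreasing in $u$. It satisfies $h^\sharp(y,u,u)=h(y,u)$ and $|h^\sharp|\le C(|u|^{p-1}+|v|^{p-1})$. Below we often omit the argument $y=\e x$.

\begin{lemma}\label{T}
For each $u\in\PP_\e$ the equation
\begin{equation}\label{defT}
\LL_\e v=h^\sharp(\e x,v,u)
\end{equation}
has a unique weak solution $v=T_\e u\in W_\e$. Moreover:
\begin{itemize}
\item[(i)] $T_\e:\PP_\e\to\PP_\e$ is continuous, $\|T_\e u\|_\e\le C|u|_p$, and $T_\e u=u$ if and only if $\I_\e'(u)=0$;
\item[(ii)] if $u_1\le u_2$, then $T_\e u_1\le T_\e u_2$;
\item[(iii)] $\I_\e$ is nonincreasing along the segment from $u$ to $T_\e u$, and
$$
\I_\e(u)-\I_\e(T_\e u)\ge c'_R\|u-T_\e u\|_\e^{\bar p}\qquad\mbox{if }\|u\|_\e\le R.
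$$
\end{itemize}
The constants $C$ and $c'_R>0$ do not depend on $\e$.
\end{lemma}

\begin{proof}
The map $v\mapsto\LL_\e v-h^\sharp(v,u)$ from $W_\e$ to $W_\e^*$ is continuous and strictly monotone. It is coercive, because
$$
\int h^\sharp(v,u)v\le\int h^\sharp(0,u)v\le C|u|_p^{p-1}|v|_p.
$$
The Browder--Minty theorem gives a unique solution, and the last inequality gives the bound in (i). Uniqueness identifies the fixed points with the critical points.

Let $u_1\le u_2$ and $v_i=T_\e u_i$. On $\{v_1>v_2\}$ we have $h^\sharp(v_1,u_1)\le h^\sharp(v_2,u_2)$. Testing with $(v_1-v_2)_+$ and using \eqref{Tmono}, we find
$$
\int V(\e x)(\Phi(v_1)-\Phi(v_2))(v_1-v_2)_+\le0.
$$
This proves (ii). As $T_\e0=0$, it also shows that $T_\e\PP_\e\subset\PP_\e$.

Let $u_n\to u$, $v_n=T_\e u_n$ and $v=T_\e u$. The $v_n$ are bounded, and the monotonicity of $h^\sharp$ gives
$$
\langle\LL_\e v_n-\LL_\e v,v_n-v\rangle\le\int\big(h^\sharp(v,u_n)-h^\sharp(v,u)\big)(v_n-v)\to0.
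$$
So $v_n\to v$ by \eqref{mono}.

Finally, let $v=T_\e u$ and $u_\lambda=u+\lambda(v-u)$ for $0\le\lambda<1$. Then
$$
\frac d{d\lambda}\I_\e(u_\lambda)=\langle\LL_\e u_\lambda-\LL_\e v,v-u\rangle+\int\big(h^\sharp(v,u)-h(u_\lambda)\big)(v-u).
$$
The last integrand is nonpositive by the definition of $h^\sharp$. By \eqref{mono}, the first term is at most $-c(1-\lambda)^{\bar p-1}\|v-u\|_\e^{\bar p}$, with $c=c(R)>0$. This proves (iii).
\end{proof}

Given $\e_n>0$, we call a sequence $v_n\in\PP_{\e_n}$ \emph{almost critical} if $\|v_n\|_{\e_n}$ is bounded and $\I'_{\e_n}(v_n)$ is represented by a function which tends to $0$ in $L^{p'}(\R^N)$.

\begin{lemma}\label{PS}
Let $u_n\in\PP_{\e_n}$ and $v_n=T_{\e_n}u_n$. Suppose that $\|u_n\|_{\e_n}$ is bounded and $\I_{\e_n}(u_n)-\I_{\e_n}(v_n)\to0$. Then $\|u_n-v_n\|_{\e_n}\to0$ and $\{v_n\}$ is almost critical. If $\e_n=\e$ for all $n$, a subsequence of $\{u_n\}$ converges in $W_\e$ to a critical point of $\I_\e$.
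\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{T}(iii). By \eqref{defT}, $\I'_{\e_n}(v_n)=h^\sharp(v_n,u_n)-h(v_n)$. For every $\eta>0$ there is $C_\eta$ with
$$
|h^\sharp(y,v,u)-h(y,v)|\le\eta(u+v)^{p-1}+C_\eta|u-v|^{p-1}\qquad(u,v\ge0,\ y\in\R^N).
$$
This follows from $(f_2)$ when $u+v$ is small, and from the boundedness and uniform continuity of $h$ otherwise. Hence $\{v_n\}$ is almost critical.

Now let $\e$ be fixed, and put
\begin{equation}\label{thetaR}
\theta_R(x)=\min\{1,(|x|/R-1)_+\}.
\end{equation}
For large $R$ we have $\theta_R(x)\chi(\e x)\equiv0$. Testing with $\theta_Rv_n$, and using Lemma \ref{cut} and \eqref{h}, we get $\kappa\int\theta_Rv_n^p\le CR^{-s}+o_n(1)$. So a subsequence of $\{v_n\}$ converges in $L^p$. Along it $\LL_\e v_n$ converges in $L^{p'}$, and $\{v_n\}$ is a Cauchy sequence by \eqref{mono}. Its limit is a critical point and is also the limit of $u_n$.
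\end{proof}

\subsection{Autonomous subcritical problem}

From now on $g(t)=f(t)-V_0\Phi(t)$ and $G(t)=\int_0^tg$. Let
$$
\ell=\max\Big\{0,\limsup_{t\to\infty}\frac{f(t)}{t^{\p-1}}\Big\},\qquad K=\sup_{u\in W\setminus\{0\}}\frac{\int G(u)}{E(u)^\gamma}.
$$
If $\ell<\infty$, then
\begin{equation}\label{G}
G(t)\le-\frac{V_0}{2p}|t|^p+C|t|^{\p},
\end{equation}
so $\int G(u)\in[-\infty,\infty)$ is well defined and $K<\infty$. The quotient is invariant under dilations.

By $(f_3)$ we have $\ell=0$. By $(f_4)$ we have $K>0$: take $u=\xi\min\{1,(R-|x|)_+\}$ with $R$ large. Therefore
\begin{equation}\label{gap}
\ell<\infty\qquad\mbox{and}\qquad K>\frac{\ell}{\p}S_*^{-\gamma}.
\end{equation}
\emph{In the rest of Section \ref{S3}, the only properties of $f$ that we use are $(f_1)$, $(f_2)$ and \eqref{gap}.}

The function $\psi(a)=a/p-Ka^\gamma$, $a\ge0$, has a unique maximum point $a_0$, and
\begin{equation}\label{a0}
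\p Ka_0^{\gamma-1}=1,\qquad c_0:=\psi(a_0)=\frac sNa_0.
\end{equation}
Fix $a_1>a_0$ such that $\psi>0$ on $(0,a_1]$. The set of normalized extremals is
$$
\GG=\Big\{U\in W:\ E(U)=a_0,\ \int G(U)=Ka_0^\gamma\Big\}.
$$
Its elements are nonnegative, since otherwise $U_+$ would have a larger quotient.

\begin{lemma}\label{ext}
The set $\GG$ is bounded in $L^\infty(\R^N)$ and contains a radially nonincreasing function $\omega$. Every $U\in\GG$ solves \eqref{P0}.
\end{lemma}

\begin{proof}
\textsc{Step 1: uniform integrability.} By \eqref{gap} we can choose $\ell'>\ell$ and $R>1$ with
$$
K':=\frac{\ell'}{\p}(1-R^{-1})^{-\p}S_*^{-\gamma}<K.
$$
Choose $k_0>0$ such that $g(t)\le\ell't^{\p-1}$ for $t\ge k_0$. Let $u\ge0$, $E(u)\le a_0$ and $j\in\mathbb N$. For some $k\in\{k_0,Rk_0,\dots,R^{j-1}k_0\}$ we have $\int_{\{k<u\le Rk\}}u^{\p}\le C/j$. Put $b=E((u-k)_+)$. Since $u\le(1-R^{-1})^{-1}(u-k)$ on $\{u>Rk\}$, we have $\frac{\ell'}{\p}\int_{\{u>Rk\}}u^{\p}\le K'b^\gamma$. By \eqref{split},
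$$
\int G(u)\le K(a_0-b)^\gamma+\frac{\ell'}{\p}\int_{\{u>k\}}u^{\p}\le Ka_0^\gamma-(K-K')b^\gamma+\frac Cj.
$$
Hence, with $C$ independent of $u$ and $j$,
\begin{equation}\label{UI}
\int_{\{u>R^jk_0\}}u^{\p}\le C\Big(\frac1j+Ka_0^\gamma-\int G(u)\Big).
\end{equation}

\textsc{Step 2: existence.} Symmetric decreasing rearrangement does not increase $E$ \cite{AL}. So there are radially nonincreasing $u_n\ge0$ with $E(u_n)\le a_0$ and $\int G(u_n)\to Ka_0^\gamma$. By \eqref{G} they are bounded in $W$, and thus $u_n(x)\le C|x|^{-N/p}$. Therefore the functions $G(u_n)_+$ vanish outside a fixed ball. They are uniformly integrable by \eqref{UI}. Along a subsequence, $u_n\to\omega$ weakly and a.e. The theorems of Vitali and Fatou give $\int G(\omega)\ge Ka_0^\gamma$. As $E(\omega)\le a_0$, we get $\omega\in\GG$.

\textsc{Step 3: boundedness.} Let $U\in\GG$ and $k\ge k_0$. Put $U_k=(U-k)_+$, $b=E(U_k)$ and $Y(k)=\int U_k$. By \eqref{split},
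$$
Ka_0^{\gamma-1}b\le Ka_0^\gamma-K(a_0-b)^\gamma\le\int\big(G(U)-G(\min\{U,k\})\big)\le\ell'\int U^{\p-1}U_k.
$$
Thus $|U_k|_{\p}^p\le C|U_k|_{\p}^{\p}+Ck^{\p-1}Y(k)$. By \eqref{UI}, the first term on the right can be absorbed for $k\ge k_1$, with $k_1$ independent of $U$. Now use $Y(k)\le|U_k|_{\p}|\{U>k\}|^{1-1/\p}$ and $Y'(k)=-|\{U>k\}|$. We obtain
$$
Y(k)\le Ck^{1+\nu\p}(-Y'(k))^{1+\nu}\quad\mbox{for a.e. }k\ge k_1,\qquad\nu=\frac{sp}{N(p-1)}.
$$
If $k\ge k_1$ and $Y(2k)>0$, integrating $(Y^{\nu/(1+\nu)})'$ over $[k,2k]$ gives $k^{\p-1}Y(k)\ge c>0$. But $k^{\p-1}Y(k)\le\int_{\{U>k\}}U^{\p}$, which tends to $0$ uniformly on $\GG$ by \eqref{UI}. So $U\le2k$ for some $k$ independent of $U$.

Finally, for $\varphi\in C_c^\infty$ the function $t\mapsto\int G(U+t\varphi)-KE(U+t\varphi)^\gamma$ is maximal at $0$. By \eqref{a0} this gives $AU=g(U)$. Theorem \ref{reg} gives $U>0$.
\end{proof}

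\begin{proposition}\label{least}
Let $\tilde g$ and $w$ satisfy the assumptions of Proposition \ref{path}, and let $\tilde G(t)=\int_0^t\tilde g$. If $\tilde G\le G$ on $[0,|w|_\infty]$, then $\J_{\tilde g}(w)\ge c_0$. If equality holds, then $w\in\GG$ and $\tilde G=G$ on $[0,|w|_\infty]$. In particular, $\GG$ is the set of ground states of \eqref{P0}.
\end{proposition}

\begin{proof}
Let $v$ be given by Proposition \ref{path} for $b=Ka_0^\gamma$. Then
$$
KE(v)^\gamma\ge\int G(v)\ge\int\tilde G(v)=Ka_0^\gamma.
$$
So $E(v)\ge a_0$ and $\J_{\tilde g}(w)\ge\J_{\tilde g}(v)\ge c_0$. In case of equality, $v\in\GG$ and $\tilde G=G$ on the range $(0,\max v]$ of $v$. Then $Av=g(v)=\tilde g(v)$ by Lemma \ref{ext}, which forces $v=w$.
\end{proof}

\begin{remark}
We have $\J_g\ge\psi\circ E$, with equality on the dilations of $\omega$. Hence $c_0$ is the mountain pass level of $\J_g$, and positive solutions at that level are exactly the ground states. For $p=2$, $s\le\frac12$ and $f$ merely continuous, the equivalence of mountain pass and least energy solutions is listed as open in \cite[Section 2]{CGT}. Proposition \ref{least} proves it within the class of positive solutions.
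\end{remark}

We now fix
\begin{equation}\label{L}
L=2+\sup_{U\in\GG}|U|_\infty.
\end{equation}
For $t\ge0$ let $G^L(t)=\int_0^tf_L-V_0t^p/p$. Then $|G^L(t)|\le Ct^p$ and $G^L(t)\le G(\min\{t,L\})$. Therefore
\begin{equation}\label{GL}
\int G^L(u)\le KE(u)^\gamma\qquad\mbox{for }0\le u\in W.
\end{equation}

\subsection{A compactness result for small $\e$}

For $y\in\R^N$ and $t\ge0$ put
$$
g_y(t)=h(y,t)-V(y)t^{p-1},\qquad G_y(t)=\int_0^tg_y,\qquad Q_\e(u)=\int G_{\e x}(u(x))\,dx.
$$
Then $\I_\e=\frac1pE-Q_\e$ on $\PP_\e$. We have $G_y\le G^L$ if $y\in\Lambda$, and $G_y\le0$ if $\chi(y)=0$.

\begin{lemma}\label{barrier}
If $\e_n\to0$ and $u_n\in\PP_{\e_n}$ is bounded in $W$, then $Q_{\e_n}(u_n)\le KE(u_n)^\gamma+o_n(1)$.
\end{lemma}

\begin{proof}
Let $d=\dist(\supp\chi,\R^N\setminus\Lambda)>0$ and fix $j\in\mathbb N$. Put $\sigma_n(x)=\frac jd\dist(\e_nx,\supp\chi)$. For some $i=i_n\in\{1,\dots,j\}$ we have $\int_{\{i-1<\sigma_n<i\}}u_n^p\le C/j$. Let $\theta=\min\{1,(i-\sigma_n)_+\}$.

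Where $\theta=1$ we have $\e_nx\in\Lambda$, so $G_{\e_nx}(u_n)\le G^L(\theta u_n)$. Elsewhere $\chi(\e_nx)=0$, so $G_{\e_nx}(u_n)\le0\le G^L(\theta u_n)+C(\theta u_n)^p$. By \eqref{GL} and Lemma \ref{cut},
$$
Q_{\e_n}(u_n)\le K\big([u_n]+C(\e_nj/d)^s\big)^{\p}+C/j.
$$
Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\begin{proposition}\label{comp}
Let $\e_n\to0$ and let $\{v_n\}$ be almost critical. Suppose that
$$
\liminf\|v_n\|_{\e_n}>0,\qquad\limsup E(v_n)\le a_1,\qquad\limsup\I_{\e_n}(v_n)\le c_0.
$$
Then, along a subsequence, $\I_{\e_n}(v_n)\to c_0$, and there are $z_n\in\R^N$ such that $\e_nz_n\to y\in M$ and $v_n(\cdot+z_n)\to U\in\GG$ in $W$.
\end{proposition}

\begin{proof}
Fix $q\in(p,\p)$. Testing with $v_n$ and using \eqref{h}, we get
\begin{equation}\label{nonv}
\frac12\|v_n\|_{\e_n}^p\le C\int\chi(\e_nx)v_n^q+\langle\I'_{\e_n}(v_n),v_n\rangle.
\end{equation}
Consider the unit lattice cubes $\Omega$ that meet $\supp\chi(\e_n\cdot)$. By the Sobolev inequality on each of them, the integral in \eqref{nonv} is at most $C\|v_n\|_{\e_n}^p\sup_\Omega|v_n|_{L^q(\Omega)}^{q-p}$. So this supremum stays away from $0$. Along a subsequence we thus find $z_n$ with
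$$
\e_nz_n\to y\in\supp\chi\subset\Lambda,\qquad w_n:=v_n(\cdot+z_n)\rightharpoonup w\ne0\ \mbox{ in }W.
$$
By Lemma \ref{weak}, $Aw=g_y(w)$. Testing with $(w-L)_+$ gives $w\le L$. Since $G_y\le G$ on $[0,L]$, Proposition \ref{least} yields $\J_{g_y}(w)\ge c_0$.

We may assume $E(v_n)\to E(w)+b$, with $0\le b\le a_1$. Let $r_{n,R}=\theta_R(\cdot-z_n)v_n$, with $\theta_R$ as in \eqref{thetaR}. Write $o(1)$ for terms that vanish when first $n\to\infty$ and then $R\to\infty$. By Lemma \ref{cut} and the weak lower semicontinuity of $\int_{B_R}|Du|^p$,
$$
E(r_{n,R})\le b+o(1).
$$
The functions $v_n$ and $r_{n,R}$ agree outside $B_{2R}(z_n)$, and $w_n\to w$ in $L^p_{loc}$. Hence
$$
Q_{\e_n}(v_n)-Q_{\e_n}(r_{n,R})=\int_{B_{2R}}\big(G_y(w)-G_y(\theta_Rw)\big)+o(1)=\int G_y(w)+o(1).
$$
Lemma \ref{barrier}, applied to $r_{n,R}$, now gives
\begin{equation}\label{energy}
\I_{\e_n}(v_n)=\J_{g_y}(w)+\frac bp-Q_{\e_n}(r_{n,R})+o(1)\ge\J_{g_y}(w)+\psi(b)+o(1).
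\end{equation}
Since $\psi>0$ on $(0,a_1]$, we conclude that $b=0$, $\J_{g_y}(w)=c_0$ and $\I_{\e_n}(v_n)\to c_0$. By Proposition \ref{least}, $w\in\GG$ and $G_y=G$ near $0$. Thus $V(y)=V_0$, that is, $y\in M$.

Going back to \eqref{energy}, we find $Q_{\e_n}(r_{n,R})=o(1)$. Also $E(r_{n,R})=o(1)$, so $|r_{n,R}|_p=o(1)$ by \eqref{coer}. Hence $w_n\to w$ in $L^p$. Together with $E(w_n)\to E(w)$ and uniform convexity, this gives $w_n\to w$ in $W$.
\end{proof}

By \eqref{nonv}, the norms of the nonzero critical points in $\PP_\e$ are bounded below by a positive constant independent of $\e$. For such points the first of the three conditions in Proposition \ref{comp} is therefore automatic.

\subsection{Multiple solutions for the penalized problem}

Fix $\delta>0$. Choose $\zeta\in C_c^\infty(B_{\delta/2},[0,1])$ equal to $1$ near $0$, and $t_1>1$ with $t_1^{N-sp}a_0<a_1$. Put $\omega_t=\omega(\cdot/t)$ for $t>0$, and $\omega_0=0$. Define
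$$
\Upsilon_\e:M\times[0,t_1]\to\PP_\e,\qquad\Upsilon_\e(y,t)(x)=\zeta(\e x-y)\,\omega_t(x-y/\e).
$$
This map is continuous, also at $t=0$ because $N>sp$. It is \emph{nondecreasing in $t$}, because $\omega$ is radially nonincreasing. As $\e\to0$ we have, uniformly in $(y,t)$,
\begin{equation}\label{Ups}
E(\Upsilon_\e(y,t))\to t^{N-sp}a_0,\qquad\I_\e(\Upsilon_\e(y,t))\to\psi(t^{N-sp}a_0).
\end{equation}
Indeed, $E((1-\zeta(\e\cdot))\omega_t)=t^{N-sp}E((1-\zeta(\e t\,\cdot))\omega)\to0$ uniformly by Lemma \ref{cut}. For $Q_\e$, translate by $y/\e$ and use dominated convergence along convergent sequences $(y_n,t_n)$. The majorant is $C\omega_{t_1}^p$, and $G_y=G$ on $[0,L-1]$ for $y\in M$.

Let $d_\e^+=\max\I_\e\circ\Upsilon_\e$. Let $d_\e^-$ be the infimum of $\I_\e$ on the set
$$
\{u\in\PP_\e:E(u)=a_0\}\ \cup\ \{u\in\PP_\e\setminus\{0\}:\I_\e'(u)=0,\ E(u)\le a_0\}.
$$

\begin{lemma}\label{levels}
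$d_\e^\pm\to c_0$ as $\e\to0$.
\end{lemma}

\begin{proof}
By \eqref{Ups}, $d_\e^+\to c_0$. For small $\e$ each path $\Upsilon_\e(y,\cdot)$ meets $\{E=a_0\}$, so $d_\e^-\le d_\e^+$. Suppose that $\e_n\to0$ and that $u_n$ belongs to the above set, with $\sup_n\I_{\e_n}(u_n)<c_0$. The norms are bounded by \eqref{coer}. If $E(u_n)=a_0$ infinitely often, we contradict Lemma \ref{barrier}. Otherwise we contradict Proposition \ref{comp}.
\end{proof}

The sublevel $\{u\in\PP_\e:\I_\e(u)<d_\e^-\}$ is the disjoint union of the two open sets
$$
\Sigma_\e^\pm=\{u\in\PP_\e:\ \I_\e(u)<d_\e^-,\ \pm(E(u)-a_0)>0\}.
$$
By Lemma \ref{T}(iii), $T_\e$ maps each of them into itself. By \eqref{Ups} and Lemma \ref{levels}, we may take $\e$ so small that
\begin{equation}\label{small}
0\in\Sigma_\e^-,\qquad\Upsilon_\e(M\times\{t_1\})\subset\Sigma_\e^+,\qquad E\circ\Upsilon_\e\le a_1.
\end{equation}
The basin of attraction of $0$ is
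$$
\BB_\e=\{u\in\PP_\e:T_\e^nu\to0\mbox{ in }W_\e\}.
$$

\begin{lemma}\label{basin}
The set $\BB_\e$ is open, and $0\le u\le v\in\BB_\e$ implies $u\in\BB_\e$ for $u\in W_\e$. Its closure does not meet $\Sigma_\e^+$. If $u\in\overline{\BB_\e}\setminus\BB_\e$, then $\I_\e(T_\e^nu)\ge d_\e^-$ for all $n\ge0$.
\end{lemma}

\begin{proof}
An orbit in $\Sigma_\e^-$ is bounded by \eqref{coer}, and its energy decreases to a finite limit. By Lemma \ref{PS}, each subsequence has a further subsequence converging to a critical point with $E\le a_0$ and $\I_\e<d_\e^-$. By the definition of $d_\e^-$, this point is $0$. Hence $\Sigma_\e^-\subset\BB_\e$. Since $\Sigma_\e^-$ is a neighborhood of $0$, we get $\BB_\e=\bigcup_nT_\e^{-n}(\Sigma_\e^-)$, which is open.

If $0\le u\le v\in\BB_\e$, Lemma \ref{T} gives $\|T_\e^{n+1}u\|_\e\le C|T_\e^nu|_p\le C|T_\e^nv|_p\to0$.

An orbit which enters $\Sigma_\e^+$ stays there and does not tend to $0$. So the open set $\bigcup_nT_\e^{-n}(\Sigma_\e^+)$ misses $\BB_\e$, hence also $\overline{\BB_\e}$. In particular, the orbit of a point of $\overline{\BB_\e}\setminus\BB_\e$ meets neither $\Sigma_\e^-$ nor $\Sigma_\e^+$.
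\end{proof}

Let $\pi$ be the nearest-point projection of $\R^N$ onto a closed ball containing $M_\delta$. For $u\in\PP_\e\setminus\{0\}$ define the barycenter $\beta_\e(u)$, and the open set $\OO_\e$, by
$$
\beta_\e(u)=\frac{\int\pi(\e x)u^p\,dx}{\int u^p\,dx},\qquad\OO_\e=\{u\in\PP_\e\setminus\{0\}:\dist(\beta_\e(u),M)<\delta\}.
$$
Since $\Upsilon_\e(y,t)$ is supported where $|\e x-y|\le\delta/2$,
\begin{equation}\label{bary}
|\beta_\e(\Upsilon_\e(y,t))-y|\le\delta/2\qquad\mbox{for }t>0.
\end{equation}

\begin{lemma}\label{trap}
The following holds for all small $\e$. If $u\in\PP_\e$, $E(u)\le a_1$ and $d_\e^-\le\I_\e(T_\e u)\le\I_\e(u)\le d_\e^+$, then $E(T_\e u)\le a_1$ and the segment $[u,T_\e u]$ lies in $\OO_\e$.
\end{lemma}

\begin{proof}
Suppose that $u_n$ are counterexamples with $\e_n\to0$, and let $v_n=T_{\e_n}u_n$. By \eqref{coer} and Lemmas \ref{levels} and \ref{PS}, $\|u_n-v_n\|_{\e_n}\to0$ and $\{v_n\}$ is almost critical. Also $\I_{\e_n}(v_n)\to c_0>0$ and $\limsup E(v_n)\le a_1$, so Proposition \ref{comp} applies. Along a subsequence, and for any $w_n\in[u_n,v_n]$, we get $w_n(\cdot+z_n)\to U\in\GG$ in $W$ with $\e_nz_n\to y\in M$. Thus $E(w_n)\to a_0<a_1$ and $\beta_{\e_n}(w_n)\to y$. This is a contradiction.
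\end{proof}

We can now count the critical points in
$$
\KK_\e=\{u\in\PP_\e:\ \I_\e'(u)=0,\ E(u)\le a_1,\ d_\e^-\le\I_\e(u)\le d_\e^+\}.
$$
Step 2 below is the Ljusternik--Schnirelmann argument for a gradient-like map; compare \cite{RS}.

\begin{theorem}\label{count}
For all small $\e$, the set $\KK_\e$ has at least $\cat_{M_\delta}(M)$ elements.
\end{theorem}

\begin{proof}
Fix a small $\e$ and drop it from the notation.

\smallskip
\textsc{Step 1: the threshold set.} Let $X=M\times[0,t_1]$, $X_0=\Upsilon^{-1}(\BB)$ and $Z=\overline{X_0}\setminus X_0$. By Lemma \ref{basin} and \eqref{small}, $X_0$ is open in $X$, it contains $M\times\{0\}$, and its closure misses $M\times\{t_1\}$.

Since $\Upsilon$ is nondecreasing in $t$, Lemma \ref{basin} shows that $(y,t)\in X_0$ and $0\le t'\le t$ imply $(y,t')\in X_0$. The closure has the same property: if $X_0\ni(y_n,t_n)\to(y,t)$, then $X_0\ni(y_n,\min\{t_n,t'\})\to(y,t')$. Hence $Z$ is compact, and each of its sections over $M$ is a nonempty interval.

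For $z\in X$ put $u_n(z)=T^n\Upsilon(z)$. By Lemma \ref{basin}, and by induction with Lemma \ref{trap},
\begin{equation}\label{orbit}
d^-\le\I(u_n(z))\le d^+,\qquad E(u_n(z))\le a_1,\qquad[u_n(z),u_{n+1}(z)]\subset\OO
\end{equation}
for all $z\in Z$ and $n\ge0$. These orbits are uniformly bounded by \eqref{coer}. The function
$$
e(z)=\inf_n\I(u_n(z))=\lim_n\I(u_n(z))
$$
is upper semicontinuous on $Z$. By Lemma \ref{PS} it takes values in $\I(\KK)$. In particular $\KK\ne\emptyset$.

\smallskip
\textsc{Step 2: a cover of $Z$.} We may assume that $\KK=\{w_1,\dots,w_k\}$ is finite. By Lemma \ref{trap}, each $w_j$ has a convex open neighborhood $N_j\subset\OO$ in $\PP$. Define the open sets
$$
O_{j,n}=\{z\in X:\ [u_i(z),u_{i+1}(z)]\subset\OO\mbox{ for }0\le i\le n,\ \ u_n(z)\in N_j\}.
$$
On $O_{j,n}$ the map $\beta\circ\Upsilon$ is homotopic in $M_\delta$ to a constant. To see this, apply $\beta$ to the polygonal path with vertices $u_0(z),\dots,u_n(z),w_j$.

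We claim that $Z\subset\bigcup_{j=1}^kO_{j,n_j}$ for suitable $n_1,\dots,n_k$. Let $b_1>\dots>b_m$ be the values of $\I$ on $\KK$. Suppose that $n_j$ has been chosen for all $j$ with $\I(w_j)>b_i$, and that the union $O$ of the corresponding sets covers $\{e>b_i\}$. For $i=1$ this holds with $O=\emptyset$. The set $Z'=\{e\ge b_i\}\setminus O$ is compact and $e=b_i$ on it. By Dini's theorem, $\I(u_n(z))\to b_i$ uniformly on $Z'$. It follows that, for some $n$,
$$
u_n(Z')\subset\bigcup\{N_j:\I(w_j)=b_i\}.
$$
Indeed, otherwise we could pick $z_n\in Z'$ with $u_n(z_n)$ outside this open set for every $n$. By Lemma \ref{PS}, a subsequence would converge to a point of $\KK$ at level $b_i$, which is absurd. Take $n_j=n$ for all $j$ with $\I(w_j)=b_i$. By \eqref{orbit}, $\{e\ge b_i\}$ is now covered, and the claim follows by induction.

\smallskip
\textsc{Step 3: a cover of $M$.} By Theorem \ref{cellina} there is a continuous $\tau:M\to[0,t_1]$ whose graph lies in $\bigcup_jO_{j,n_j}$. We have $\tau>0$, because $0\notin\OO$. The relatively open sets $M^j=\{y\in M:(y,\tau(y))\in O_{j,n_j}\}$ cover $M$. By \eqref{bary}, the inclusion $M^j\to M_\delta$ is homotopic, along segments, to $y\mapsto\beta(\Upsilon(y,\tau(y)))$. By Step 2 it is then homotopic to a constant. Shrinking $\{M^j\}$ to a closed cover gives $\cat_{M_\delta}(M)\le k$.
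\end{proof}

\subsection{Concentration of solutions to \eqref{P}}

\begin{lemma}\label{unif}
Let $\e_n\to0$ and $u_n\in\KK_{\e_n}$. Then the $u_n$ are positive, bounded and continuous. Along a subsequence there are $z_n$ such that $\e_nz_n\to y\in M$ and $v_n=u_n(\cdot+z_n)$ converges in $W$ and uniformly to some $U\in\GG$.
\end{lemma}

\begin{proof}
By \eqref{coer} and Lemma \ref{levels}, Proposition \ref{comp} applies. It gives $z_n$, $y$, $U$ and the convergence in $W$. Testing with $(u_n-L)_+$ gives $u_n\le L$. By Theorem \ref{reg}, $u_n$ is continuous and positive. The potentials $V(\e_n(x+z_n))$ are bounded on each ball uniformly in $n$, so the same theorem gives $v_n\to U$ locally uniformly.

Since $V$ may be unbounded, we control the tails by comparison. Let $\bar v_n\in W$ be the unique weak solution of
$$
A\bar v_n+V_*\Phi(\bar v_n)=f_L(v_n)_+.
$$
By \eqref{Tmono} we have $0\le\bar v_n\le(|f_L|_\infty/V_*)^{1/(p-1)}$. Testing with $(v_n-\bar v_n)_+$, which is admissible because it is at most $v_n$, gives $v_n\le\bar v_n$. The right-hand sides converge in $L^{p'}$, so $\bar v_n$ converges in $W$ by \eqref{mono} for the constant potential $V_*$. By Theorem \ref{reg}, the $\bar v_n$ are uniformly equicontinuous on $\R^N$. These two facts imply $\sup_n\bar v_n(x)\to0$ as $|x|\to\infty$. Hence $v_n\to U$ uniformly.
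\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $a>0$ such that $f(t)\le\kappa t^{p-1}$ on $[0,a]$. Consider a sequence as in Lemma \ref{unif}. There is $R>0$ such that, for large $n$,
$$
v_n\le L-1\ \mbox{ in }\R^N,\qquad v_n\le a\ \mbox{ outside }B_R,\qquad\chi(\e_n(x+z_n))=1\ \mbox{ for }x\in B_R.
$$
Hence $h(\e_nx,u_n)=f(u_n)$ everywhere. As the sequence was arbitrary, every element of $\KK_\e$ solves \eqref{Pe} when $\e$ is small. By Theorem \ref{count}, the functions $u(\cdot/\e)$ with $u\in\KK_\e$ provide at least $\cat_{M_\delta}(M)$ solutions of \eqref{P}.

Let $x_n$ be a maximum point of $u_n(\cdot/\e_n)$. Then $\xi_n=x_n/\e_n-z_n$ is a maximum point of $v_n$. By uniform convergence $\{\xi_n\}$ is bounded, and we may assume $\xi_n\to\xi_0$. Thus $x_n\to y\in M$, and $v_n(\cdot+\xi_n)\to U(\cdot+\xi_0)$ in $W$ and uniformly. The limit is a ground state by Proposition \ref{least}.
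\end{proof}

\begin{remark}
For $s<1$ the decay rate follows from a barrier of the type used in \cite{DPQ2}. Let $\Gamma(x)=\min\{1,|x|^{-(N+sp)/(p-1)}\}$. For large $|x|$, the principal value over $B_{|x|/2}(x)$ contributes $O(|x|^{-N-2sp})$ to $A\Gamma(x)$, by homogeneity. The rest of the integral is negative and of order $|x|^{-N-sp}$, since $\Gamma^{p-1}\in L^1$. Thus $-C_1\Gamma^{p-1}\le A\Gamma\le-C_2\Gamma^{p-1}$ outside a ball. Outside a fixed ball we also have $Av_n+\kappa v_n^{p-1}\le0$. Comparison with a multiple of $\Gamma(\cdot/R)$, with $R$ large, gives
$$
v_n(x)\le C(1+|x|)^{-\frac{N+sp}{p-1}}.
$$
If $V$ is bounded, comparison with $R$ small gives a lower bound of the same order.
\end{remark}

\section{Critical case}\label{S4}

\subsection{Autonomous critical problem}

We apply Section \ref{S3} to the nonlinearity $f(t)+t_+^{\p-1}$. It satisfies $(f_1)$ and $(f_2)$, and $\ell\le1$ by $(f_3)$. Now $G(t)=F(t)+t^{\p}/\p-V_0t^p/p$ for $t\ge0$, and only \eqref{gap} has to be checked.

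\begin{lemma}\label{crit}
Under the assumptions of Theorem \ref{T2}, $K>S_*^{-\gamma}/\p$.
\end{lemma}

\begin{proof}
By \cite{BMS} for $s<1$ and \cite{Tal} for $s=1$, there is a positive $\UU\in L^{\p}(\R^N)$ with
$$
E(\UU)=S_*|\UU|_{\p}^p,\qquad\UU(x)\le C(1+|x|)^{-\frac{N-sp}{p-1}}.
$$
Thus $\int\UU^r<\infty$ for every $r>r_0=\frac{N(p-1)}{N-sp}$, in particular for $r=\p-1$. The inequality $(\p-q)(r_0-p)<q-p$ is equivalent to $\p-q<\frac p{p-1}$. So, by $(f_4')$, we can fix $r>\max\{p,r_0\}$ with
\begin{equation}\label{r}
(\p-q)(r-p)<q-p.
\end{equation}
For small $\eta>0$, the function $w=(\UU-\eta)_+\in W$ satisfies $E(w)\le E(\UU)$ and
$$
\int w^{\p}\ge\int\UU^{\p}-\p\eta\int\UU^{\p-1},\qquad\int w^q\ge c>0,\qquad\int w^p\le\eta^{p-r}\int\UU^r.
$$
By $(f_2)$ and $(f_4')$, $G(t)\ge t^{\p}/\p+ct^q-Ct^p$ for all $t\ge0$. Put $u(x)=\lambda w(\lambda^{\p/N}x)$. Then $E(u)=E(w)$ and
$$
\int G(u)\ge\frac1{\p}\int\UU^{\p}-C_1\eta+C_2\lambda^{q-\p}-C_3\lambda^{p-\p}\eta^{p-r},
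$$
with positive constants independent of $\eta$ and $\lambda$. Take $\eta=C_2\lambda^{q-\p}/(2C_1)$. By \eqref{r}, the last term is $o(\lambda^{q-\p})$ as $\lambda\to\infty$. For large $\lambda$ we obtain
$$
\int G(u)>\frac1{\p}\int\UU^{\p}=\frac{S_*^{-\gamma}}{\p}E(\UU)^\gamma\ge\frac{S_*^{-\gamma}}{\p}E(u)^\gamma,
$$
which is the claim.
\end{proof}

\subsection{Multiple solutions for \eqref{Pc}}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{crit}, the function $f(t)+t_+^{\p-1}$ satisfies $(f_1)$, $(f_2)$ and \eqref{gap}. These are the only properties of the nonlinearity used to prove Theorem \ref{T1}.
\end{proof}

\begin{remark}
By \eqref{a0}, the conclusion of Lemma \ref{crit} is equivalent to $c_0<\frac sNS_*^{N/(sp)}$. Theorem \ref{T2} therefore remains true if $(f_4')$ is replaced by this inequality for the mountain pass level of the limit problem.
\end{remark}

\end{document}
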